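\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{The explosion threshold for stochastic partial differential
equations with nonlinear multiplicative trace class noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the threshold for finite time explosion of stochastic heat equations
on $(0,1)^d$ with nonlinear multiplicative trace class noise. The criterion is
a form of Feller's test in which the critical index $0$ is replaced by $d/s$,
where $s$ is the spatial H\"older exponent of the noise. In particular,
spatially smooth noise can cause explosion without any reaction term. For the
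diffusion coefficient $u\exp(u^a)$ the critical value is $a=s/d$.\\ \ \\
{\bf Key words:} stochastic partial differential equations, trace class
noise, explosion, Feller's test\\ \ \\
{\bf AMS subject classification:} 60H15, 35R60, 35B44
\end{abstract}

\section{Introduction}\label{sec:intro}

This article determines how fast the diffusion coefficient of a parabolic
stochastic partial differential equation (SPDE) with trace class noise may
grow before the solution loses all regularity. A.~Jentzen \&
M.~R\"ockner~\cite{jr} developed a regularity theory for such equations with
globally Lipschitz coefficients. By localization, their results apply to
locally Lipschitz coefficients for as long as the solution stays bounded.
What remains for such coefficients is therefore to decide whether the solution
explodes. We show that trace class noise alone can make it explode, and that
the critical growth is set by the dimension and by the spatial regularity of
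the noise.

We first describe the result for the noise that serves as the leading example
in~\cite{jr}. Let $\rho>1$ and $a>0$, let $\beta^1,\beta^2,\ldots$ be
independent Brownian motions, and consider
\begin{equation}\label{eq:intro}
 dX_t(x)=\frac{\partial^2}{\partial x^2}X_t(x)\,dt
 +X_t(x)\,e^{X_t(x)^a}\sum_{j=1}^\infty
 \frac{\sqrt2\cos(j\pi x)}{j^{\rho/2}}\,d\beta^j_t
\end{equation}
on $(0,1)$ with zero boundary values and a smooth initial value $\xi\ge0$,
$\xi\not\equiv0$, that vanishes on the boundary. Let $\tau$ be the explosion
time of $\max_xX_t(x)$. Neither term in \eqref{eq:intro} suggests explosion.
The Laplacian does not increase the maximum, and without it the equation is,
for each $x$, a driftless scalar equation, which never explodes. Nevertheless,
\begin{equation}\label{eq:introresult}
\begin{aligned}
 a<\tfrac12\min(\rho-1,2)&\quad\Longrightarrow\quad \P[\tau=\infty]=1,\\
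 a>\tfrac12\min(\rho-1,2)&\quad\Longrightarrow\quad \P[\tau\le T]>0
 \ \text{ for every }T>0 .
\end{aligned}
\end{equation}
In the first case $X$ has the regularity found in~\cite{jr} at all times (see
Subsection~\ref{sec:ex2}). In dimension $d$, for noise with spatial H\"older
exponent $s$, the critical value is $a=s/d$. Both statements are instances of
Theorem~\ref{thm:main}, which also allows a reaction term.

Much of the earlier work on noise-induced explosion concerns space-time white
noise in one dimension and the coefficient $u^m$. There the critical exponent
is $m=3/2$, by C.~Mueller~\cite{m91,m00} and C.~Mueller \&
R.~Sowers~\cite{ms}, and M.~Salins~\cite{s25} excluded explosion in the
critical case. The competition with a superlinear reaction term is studied
in~\cite{s24,sz26}. For spatially correlated noise, N.~Franzova~\cite{f99}
and M.~Salins \& Y.~Zhang~\cite{sz25} proved global existence under a
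polynomial growth restriction. For bounded covariance kernels the result
of~\cite{sz25} covers $m<1+1/d$. Y.~Chen \& T.~Zhang~\cite{cz} showed that
every locally Lipschitz reaction term can be tamed by a suitable local noise,
and that their equation without reaction term is global for every locally
Lipschitz diffusion coefficient. For noise that is constant in space, the last
property can be seen by comparison with the scalar equation.
Theorem~\ref{thm:main} shows that it can fail when the noise depends on $x$,
however smoothly. Blow-up of moments, as in P.-L.~Chow~\cite{c11}, is a
different question. We know of no earlier example in which a noise with
bounded covariance causes pathwise explosion by itself.

The idea of the proof is as follows. The Lamperti transform
$y=\int_X^\infty dv/b(v)$, where $b$ is the diffusion coefficient, makes the
noise additive and moves the singularity to $y=0$. We show pathwise that the
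Laplacian is negligible near $y=0$. At all points $x$ simultaneously, $y$ is
controlled from above and from below by solutions of
\[
 dY_t(x)=\frac1{2Y_t(x)}\Big(1+\frac{\nu-1}{\log(1/Y_t(x))}\Big)dt-dB_t(x),
\]
where $B(x)$ is the normalized noise at $x$ and, for \eqref{eq:intro}, $\nu$
is close to $1/a$. For fixed $x$ this is a perturbed two-dimensional Bessel
process, and it reaches the level $e^{-k}$ with probability of order
$k^{-\nu}$. Two such processes whose noises differ by $\lambda$ stay together
down to the level $e^{-1/\lambda}$ and then separate. Heuristically there are
thus $k^{d/s}$ independent attempts to reach $e^{-k}$, and some exceptional
point $x$ reaches zero when $\nu<d/s$. Lemmas~\ref{lem:nohit}
and~\ref{lem:hit} make this precise.

Several tools are borrowed. The Lamperti transform, the subtraction of a
stochastic convolution and the use of Girsanov's theorem to create large
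values are classical. The comparison step uses a touching argument of the kind
familiar from viscosity solutions (for SPDEs see~\cite{ls}). First and second
moment estimates for exceptional parameters are the standard method for
dynamical random walks~\cite{bhps,h06}. A family of non-explosive equations
with exceptional explosive members also occurs in stochastic flows that are
not strongly complete~\cite{lsch}.

Section~\ref{sec:setting} contains the assumptions and
Section~\ref{sec:main} the main result. Examples, including
\eqref{eq:introresult}, follow in Section~\ref{sec:examples}. The proof is
given in Section~\ref{sec:proof}.

\section{Setting and assumptions}\label{sec:setting}

Let $d\in\mathbb N$ and $D=(0,1)^d$. Let $\beta=(\beta^j)_{j\ge1}$ be a
sequence of independent Brownian motions with respect to a normal filtration
on a probability space $(\Omega,\mathcal F,\P)$. We write
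$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the
norm of $\ell^2$.

\begin{assumption}[Noise $W$]\label{as:noise}
The map $g=(g_j)_{j\ge1}\colon\bar D\to\ell^2$ is H\"older continuous of some
order $\delta\in(0,1]$ and vanishes nowhere.
\end{assumption}

We put
\[
 W_t(x)=\sum_{j}g_j(x)\beta^j_t,\qquad q(x)=\|g(x)\|^2,\qquad
 \hat g=\frac{g}{\sqrt q},\qquad B_t(x)=\frac{W_t(x)}{\sqrt{q(x)}} .
\]
Then $W$ is a trace class Wiener process on $L^2(D)$, and each $B(x)$ is a
standard Brownian motion. If the covariance operator has eigenvalues $\mu_j$
and eigenfunctions $e_j$, one can take $g_j=\sqrt{\mu_j}\,e_j$. H\"older
continuity of $g$ then follows from the condition
$\sum_j\mu_j\|e_j\|_{C^\delta}^2<\infty$ used in~\cite{jr}.

\begin{assumption}[Drift term $f$]\label{as:drift}
The function $f\colon\bar D\times[0,\infty)\to\R$ is continuous, it is locally
Lipschitz in the second variable uniformly in the first, and
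$f(\cdot,0)\ge0$.
\end{assumption}

\begin{assumption}[Diffusion term $b$]\label{as:diff}
The function $b\in C^1([0,\infty))$ satisfies $b(0)=0$ and $b>0$ on
$(0,\infty)$. Moreover,
\[
 \Psi(u):=\int_u^\infty\frac{dv}{b(v)}<\infty\quad\text{for }u>0,
 \qquad \limsup_{u\to\infty}|b'(u)|\,\Psi(u)<\infty .
\]
\end{assumption}

\begin{assumption}[Initial value $\xi$]\label{as:init}
The function $\xi\colon\bar D\to[0,\infty)$ is nonrandom and continuous, and
it vanishes on $\partial D$.
\end{assumption}

We consider the It\^o equation
\begin{equation}\label{eq:spde}
 dX_t(x)=\big[\Delta X_t(x)+f(x,X_t(x))\big]dt+b(X_t(x))\,dW_t(x)
\end{equation}
with $X_t|_{\partial D}=0$ and $X_0=\xi$. We use the following standard facts
(see \cite{c03,dz} and, for positivity, \cite{k92}). If $u$ is replaced by
$\min(u^+,n)$ in $f$ and $b$, then the equation has a unique mild solution.
This solution is jointly continuous and nonnegative, and it is also a weak
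solution. The solutions for larger values of $n$ agree with it until the time
$\tau_n$ at which its maximum reaches $n$. Together they define the solution
$X$ of \eqref{eq:spde} up to the \emph{explosion time} $\tau=\sup_n\tau_n$.

\section{Main result}\label{sec:main}

For $x\in\bar D$ and large $u$ we define the index
\begin{equation}\label{eq:index}
 \Lambda(x,u)=1+\log\Big(\frac1{\Psi(u)}\Big)
 \left[\Psi(u)\Big(b'(u)-\frac{2f(x,u)}{q(x)\,b(u)}\Big)-1\right].
\end{equation}

\begin{theorem}[Explosion test]\label{thm:main}
Let Assumptions~\ref{as:noise}--\ref{as:init} hold and let $s>0$.
\begin{enumerate}
\item[(i)] Suppose that, for some $C<\infty$,
\begin{equation}\label{eq:upper}
 \|\hat g(x)-\hat g(x')\|\le C|x-x'|^s\qquad\text{for all }x,x'\in\bar D,
\end{equation}
and that
\[
 \liminf_{u\to\infty}\ \inf_{x\in\bar D}\Lambda(x,u)>\frac ds .
\]
Then $\P[\tau=\infty]=1$.
\item[(ii)] Let $\mathcal O\subset D$ be an open set on which $\xi$ does not
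vanish identically. Suppose that, for some $c>0$,
\begin{equation}\label{eq:lower}
 \|\hat g(x)-\hat g(x')\|\ge c|x-x'|^s\qquad\text{for all }x,x'\in\mathcal O,
\end{equation}
and that
\[
 \limsup_{u\to\infty}\ \sup_{x\in\mathcal O}\Lambda(x,u)<\frac ds .
\]
Then $\P[\tau\le T]>0$ for every $T>0$. If the upper limit is negative, then
\eqref{eq:lower} is not needed.
\end{enumerate}
\end{theorem}

The index comes from the scalar equation
$dU=f(x,U)\,dt+b(U)\,dW(x)$ with $x$ fixed. If its scale function $S$ is
written in the variable $z=\log(1/\Psi(u))$, then
$\Lambda=1+zS_{zz}/S_z$. By Feller's test \cite[Section~5.5]{ks}, the scalar
equation does not explode if $\liminf\Lambda>0$, and it can explode if
$\limsup\Lambda<0$. Theorem~\ref{thm:main} says that passing to the SPDE moves
the threshold from $0$ to $d/s$. If only one Brownian motion is present, then
$\hat g$ is constant, \eqref{eq:upper} holds for every $s$, and the threshold
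$0$ is recovered.

The theorem does not decide the borderline case $\Lambda\to d/s$. It also
does not cover noise whose variance $q$ has zeros.

\section{Examples}\label{sec:examples}

\subsection{Stretched exponential diffusion coefficients}\label{sec:ex1}

Let $a>0$, $\kappa\in\R$, $b(u)=u\exp(u^a)$ and
$f(x,u)=\frac\kappa2\,q(x)\,u\exp(2u^a)$. With $w=u^a$ we have
\[
 \Psi(u)=\frac1a\int_w^\infty\frac{e^{-v}}v\,dv
 =\frac{e^{-w}}{aw}\Big(1-\frac1w+O(w^{-2})\Big),
 \qquad b'(u)=(1+aw)e^w .
\]
Hence Assumption~\ref{as:diff} holds, and $\Lambda(x,u)\to(1-\kappa)/a$
uniformly in $x$. Suppose that \eqref{eq:upper} and \eqref{eq:lower} hold on
$D$ with the same $s$, and that $\xi\not\equiv0$. Then the solution is global
if $a<(1-\kappa)s/d$, and it explodes with positive probability if
$a>(1-\kappa)s/d$. For $\kappa=0$ there is no reaction term and the threshold
is $s/d$.

Both conditions hold for the covariance kernel $\exp(-|x-x'|^{2s})$ with
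$s\in(0,1]$. They also hold, with $s=1$, for $g(x)=(1,x_1,\ldots,x_d,0,\ldots)$.
For instance, the equation
\[
 dX=\partial_x^2X\,dt+Xe^{X^a}\big(d\beta^1+x\,d\beta^2\big)
\]
on $(0,1)$ is global for $a<1$ and can explode for $a>1$. Without the second
Brownian motion it is global for every $a$.

\subsection{The equation from the introduction}\label{sec:ex2}

Let $d=1$, $g_j(x)=\sqrt2\,j^{-\rho/2}\cos(j\pi x)$ and
$s_\rho=\frac12\min(\rho-1,2)$. The functions $g_1$ and $g_2$ have no common
zero, so $q>0$. With $h=|x-x'|$ and $\bar x=(x+x')/2$,
\begin{equation}\label{eq:cos}
 \|g(x)-g(x')\|^2=8\sum_{j\ge1}j^{-\rho}\sin^2(j\pi\bar x)\sin^2(j\pi h/2).
\end{equation}
This gives Assumption~\ref{as:noise} and \eqref{eq:upper} for every
$s<s_\rho$.

Next we verify \eqref{eq:lower} with $s=s_\rho$ on a small interval around
any point of $(0,1)$. The determinant $g_1(x)g_2(x')-g_2(x)g_1(x')$ is a
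nonzero multiple of $(\cos\pi x'-\cos\pi x)(1+2\cos\pi x\cos\pi x')$.
Therefore $\|\hat g(x)-\hat g(x')\|\ge ch$, which settles the case $\rho\ge3$.
Now let $\rho<3$. Of two consecutive numbers $|\sin(j\pi\bar x)|$, at least
one is not smaller than $\frac12\sin(\pi\bar x)$. The terms with $j\le1/h$ in
\eqref{eq:cos} thus give $\|g(x)-g(x')\|\ge ch^{s_\rho}$. On the other hand,
$\sqrt q=|(g_1,g_2)|/|(\hat g_1,\hat g_2)|$ yields
\[
 \|g(x)-g(x')\|\le C\big(h+\|\hat g(x)-\hat g(x')\|\big)
 \le C\|\hat g(x)-\hat g(x')\| .
\]
Together with Subsection~\ref{sec:ex1}, this proves \eqref{eq:introresult}.

Let $A$ be the Dirichlet Laplacian. By \cite[Subsection~4.1]{jr}, the solution
with truncated coefficients belongs to $D((-A)^\gamma)$ almost surely at each
time, for every $\gamma<\frac14\min(3,\rho+1)$. If $a<s_\rho$, then
$\tau_n\to\infty$, and so the same is true for the solution of
\eqref{eq:intro}.

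\subsection{Power type coefficients}

Let $b(u)=u^m$ and $f(x,u)=\kappa u^p$ with $m>1$, $p\ge1$ and $\kappa>0$. The
square bracket in \eqref{eq:index} equals
$(1-2\kappa u^{p-2m+1}/q(x))/(m-1)$. In the following cases $\Lambda$ tends to
$\pm\infty$, and $d$ and $s$ play no role. The solution is global if $p<2m-1$,
or if $p=2m-1$ and $2\kappa<\min q$. It explodes with positive probability if
$p>2m-1$ and $\xi\not\equiv0$, or if $p=2m-1$ and $2\kappa>q(x)$ at a point
where $\xi(x)>0$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We fix $T>0$. We extend $g$ to $\R^d$ by composing it with the nearest point
projection onto $\bar D$, and we denote the heat semigroup on $\R^d$ by $P_t$.
The letters $c$ and $C$ stand for positive constants that may change from line
to line, and $\ell(y)=\log(1/y)$.

We use the following form of the maximum principle.
\begin{itemize}
\item[(MP)] Let $\Phi$ be continuous on a cylinder
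$[t-h^2,t]\times\{x'\colon|x'-x|\le h\}$, and let the distribution
$(\partial_t-\Delta)\Phi$ be a continuous function there. If $\Phi$ attains
its maximum at $(t,x)$, then $(\partial_t-\Delta)\Phi(t,x)\ge0$.
\end{itemize}
Indeed, otherwise $\Phi(t',x')-\eps(t-t'+|x'-x|^2)$ would, for small $\eps$,
be a subsolution on a smaller cylinder with a strict maximum at $(t,x)$.

\subsection{The transformed equation}

\begin{lemma}\label{lem:conv}
Let $\phi$ be a bounded predictable $\ell^2$-valued random field on
$[0,T]\times\R^d$ and let
$U_t(x)=\int_0^t\langle P_{t-r}\phi_r(x),d\beta_r\rangle$. Write
$\mathsf d=|t-t'|^{1/2}+|x-x'|$. Then, for all $p\ge2$,
\[
 \|U_t(x)-U_{t'}(x')\|_{L^p(\Omega)}\le C_p\|\phi\|_\infty\,\mathsf d^{1/2}.
\]
Suppose in addition that, for some $\theta\in(0,1)$ and all $p\ge2$,
$\sup_t\|\phi_t(x)-\phi_t(x')\|_{L^p(\Omega;\ell^2)}\le C_p|x-x'|^\theta$.
Then $U$ has a version with jointly continuous gradient, and
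\[
 \|\nabla U_t(x)-\nabla U_{t'}(x')\|_{L^p(\Omega)}\le C_p\,\mathsf d^{\theta}.
\]
\end{lemma}

\begin{proof}
In the norm $\sup_x\|\cdot\|_{L^p(\Omega;\ell^2)}$ we have
$\|\nabla^jP_r\phi_t\|\le Cr^{(\theta-j)/2}$ for $j\ge1$, where $\theta=0$ in
the first case. By the Burkholder--Davis--Gundy and Minkowski inequalities,
the squares of the two norms in the lemma are bounded by multiples of
\[
 \|\phi\|_\infty^2\int_0^T\min(1,\mathsf d^2/r)\,dr
 \qquad\text{and}\qquad
 \int_0^\infty r^{\theta-1}\min(1,\mathsf d^2/r)\,dr,
\]
respectively. This gives both estimates. Kolmogorov's criterion provides the
continuous versions.
\end{proof}

Let $Z_t(x)=\int_0^t\langle P_{t-r}g(x),d\beta_r\rangle$, so that
$dZ=\Delta Z\,dt+dW$. Put $\sigma=\delta/2$ and $\alpha=1-\sigma/32$. For
$K\ge1$ let $\Omega_K$ be the event that, for all $t,t'\in[0,T]$ and
$x,x'\in[-1,2]^d$,
\begin{equation}\label{eq:OmegaK}
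\begin{gathered}
 \|W_t-W_{t'}\|_{C^\sigma([-1,2]^d)}\le K|t-t'|^{\alpha/2},\\
 |Z_t(x)-Z_{t'}(x')|\le K\mathsf d^{1/4},\qquad
 |\nabla Z_t(x)-\nabla Z_{t'}(x')|\le K\mathsf d^{\sigma}.
\end{gathered}
\end{equation}
By Lemma~\ref{lem:conv} and Kolmogorov's criterion, $\P[\Omega_K]\to1$ as
$K\to\infty$.

We set $y=\Psi(X)$ on $\bar D$, with $\Psi(0)=\infty$, and $y=\infty$ outside
$\bar D$. Since $b(u)\le Cu$ near zero, $y$ is a continuous map from
$[0,\tau)\times\R^d$ to $(0,\infty]$. Explosion means that $\inf_xy_t(x)$
comes arbitrarily close to zero.

\begin{lemma}\label{lem:lamperti}
Almost surely, $\nabla X$ is continuous on $(0,\tau)\times D$. On the open
subset where $X>0$ we have, in the sense of distributions,
\begin{equation}\label{eq:y}
 (\partial_t-\Delta)(y+Z)=G:=\frac q2\,b'(X)-\frac{f(x,X)}{b(X)}
 -b'(X)|\nabla y|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By localization we may truncate the coefficients when proving the first claim.
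Extending all integrands from $D$ by odd reflections, we can write the mild
formulation with $P_t$. Fix $t_0>0$. The first part of Lemma~\ref{lem:conv}
gives $\|X_t(x)-X_t(x')\|_{L^p(\Omega)}\le C_p|x-x'|^{1/2}$ for
$t\in[t_0,T]$. Since $b(X)g$ vanishes on $\partial D$, its odd extension
satisfies the second hypothesis of Lemma~\ref{lem:conv} for $t\ge t_0$.
Restarting the mild formulation at $t_0$ shows that $\nabla X$ is continuous
for $t>t_0$.

For $\Theta\in C^2(\R)$, It\^o's formula holds in the form
\begin{multline}\label{eq:ito}
 d\Theta(X)=\Big[\Delta\Theta(X)-\Theta''(X)|\nabla X|^2+\Theta'(X)f(x,X)\\
 +\frac q2\,\Theta''(X)b(X)^2\Big]dt+\Theta'(X)b(X)\,dW
\end{multline}
for $t<\tau$, when tested with $\varphi\in C_c^\infty(D)$. This follows by
mollification in $x$, as in \cite[Section~3]{dg}. Take $\Theta=\Psi$ on
$[1/j,\infty)$ and add the equation for $Z$. The martingale part of the sum
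has integrand $\int\varphi\,(\Theta'(X)b(X)+1)g\,dx$. It is therefore constant
on every time interval during which $X>1/j$ on the support of $\varphi$. Since
$\Psi'=-1/b$ and $\Psi''=b'/b^2$, we obtain \eqref{eq:y} by letting $j$ and
$\varphi$ run through countable sets.
\end{proof}

\subsection{Comparison with scalar equations}

For $\nu\in\R$ and $y\in(0,1)$ let
\[
 F_\nu(y)=\frac1{2y}\Big(1+\frac{\nu-1}{\ell(y)}\Big).
\]
The definition of $\Lambda$ is such that, where $y<1$,
\begin{equation}\label{eq:G}
 G=q(x)\,F_{\Lambda(x,X)}(y)-b'(X)|\nabla y|^2 .
\end{equation}
Only finitely many constant indices $\nu$ are used below. We fix $n_0$ with
$n_0\ge4|\nu-1|+2$ for all of them. Then, on $(0,e^{-n_0}]$,
\begin{equation}\label{eq:F}
 \frac1{4y}\le F_\nu(y)\le\frac1y,\qquad
 y\mapsto F_\nu(y)-\frac\vartheta y\ \text{ is decreasing for }
 0\le\vartheta\le\tfrac18 .
\end{equation}
For $x\in\bar D$ consider the scalar equation
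\begin{equation}\label{eq:S}
 Y_t=Y_{t_0}+\int_{t_0}^tF_\nu(Y_r)\,dr-\big(B_t(x)-B_{t_0}(x)\big).
\end{equation}
As $B$ is jointly continuous, \eqref{eq:S} can be solved pathwise for all $x$
at once, until the solution leaves $(0,e^{-n_0}]$. On $\Omega_K$ every
solution with values in this interval satisfies
\begin{equation}\label{eq:holder}
 |Y_{t'}-Y_t|\le CK|t'-t|^{\alpha/2},\qquad t,t'\le T .
\end{equation}
Indeed, let $t<t'$. The lower bound for $Y_{t'}-Y_t$ holds because $F_\nu>0$.
For the upper bound put $\mu=\sqrt{t'-t}$ and consider the last time in
$[t,t']$ at which $Y\le\max(\mu,Y_t)$. After that time the drift is at most
$1/\mu$. So $Y_{t'}-Y_t$ is at most $2\mu$ plus the oscillation of $B(x)$ on
$[t,t']$.

The next lemma removes the Laplacian. It is pathwise, and so $x_0$ may depend
on the whole trajectory of the noise.

\begin{lemma}\label{lem:comp}
Let $K\ge1$ and $\nu\in\R$, and let $\B_1\subset\B_2\subset D$ be concentric
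closed balls with different radii. There is a nonrandom
$m_0\in(0,e^{-n_0-1})$ such that the following holds almost surely on
$\Omega_K$. Let $x_0\in\bar D$ and $0\le t_0<t_*\le T$ with $t_*<\tau$. Let
$Y\colon[t_0,t_*]\to(0,m_0)$ solve \eqref{eq:S} with $x=x_0$, and put
$\bar Y=\sqrt{q(x_0)}\,Y$.
\begin{enumerate}
\item[(a)] Suppose that $\liminf_{u\to\infty}\inf_{\bar D}\Lambda>\nu$ and
that $y_{t_0}\ge2\bar Y_{t_0}$ on $\bar D$. Then $y_t(x_0)>\bar Y_t$ for all
$t\in[t_0,t_*]$.
\item[(b)] Suppose that $\limsup_{u\to\infty}\sup_{\B_2}\Lambda<\nu$, that
$x_0\in\B_1$, that $y\le m_0$ on $[t_0,t_*]\times\B_2$, and that
$y_{t_0}\le\bar Y_{t_0}/2$ on $\B_2$. Then $y_t(x_0)<\bar Y_t$ for all
$t\in[t_0,t_*]$.
\end{enumerate}
In (b) the same $m_0$ works for every drift that is not smaller than $f$ on
$\B_2\times[0,\infty)$.
\end{lemma}

\begin{proof}
Upper signs refer to (b) and lower signs to (a). Choose $\nu_1$ strictly
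between $\nu$ and the lower or upper limit in the hypothesis. For all large
$u$ we then have $\Lambda\ge\nu_1>\nu$ in (a) and $\Lambda\le\nu_1<\nu$ in
(b). This is the only property of $f$ that we use, and the last assertion
follows because $\Lambda$ decreases when $f$ increases. Constants may depend
on $K$, and $o(1)$ tends to zero uniformly as $m_0\to0$. Put $q_0=q(x_0)$ and
\[
 \Phi(t,x)=\pm\big(y_t(x)-\bar Y_t\big)-|x-x_0|^2 .
\]
We show that $\Phi<0$ for $t\in[t_0,t_*]$, with $x\in\R^d$ in (a) and
$x\in\B_2$ in (b). Suppose not. Let $t_1>t_0$ be the first time at which
$\Phi$ has a zero, say at $x_1$.

\emph{Step 1: a window around the zero.} Let $M(t,x)=\bar Y_t$ in (a) and
$M(t,x)=\bar Y_t+|x-x_0|^2$ in (b). Then $m:=M(t_1,x_1)$ is the larger of
$y_{t_1}(x_1)$ and $\bar Y_{t_1}$, and $|x_1-x_0|^2\le m\le Cm_0$. Put
$h=m^{1+\sigma/16}$ and
\[
 \mathcal Q=\big\{(t,x)\colon\max(t_0,t_1-h^2)\le t\le t_1,\
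 |x-x_1|\le h\big\}.
\]
In (b), $\mathcal Q$ lies over $\B_2$ if $m_0$ is small. In both cases
$\Phi\le0$ on $\mathcal Q$. Since $\alpha(1+\sigma/16)>1$, we have
$h^\alpha=o(1)\,m$. By \eqref{eq:holder}, $M=m(1+o(1))$ on $\mathcal Q$. If
$\mathcal Q$ reaches down to $t_0$, the hypothesis on $y_{t_0}$ therefore
gives
\begin{equation}\label{eq:initialgap}
 \Phi(t_0,x)\le-M(t_0,x)/2\le-m/4\qquad\text{for }|x-x_1|\le h .
\end{equation}

\emph{Step 2: the error in the noise.} Define
\[
 R(t,x)=Z_t(x)-Z_{t_1}(x_1)-\nabla Z_{t_1}(x_1)\cdot(x-x_1)
 -W_t(x_0)+W_{t_1}(x_0).
\]
Then $R(t_1,x_1)=0$, and $|\nabla R|\le Ch^\sigma$ on $\mathcal Q$ by
\eqref{eq:OmegaK}. Let $\varphi$ be a smooth probability density supported in
$\{|x-x_1|\le h\}$ with $\int|\nabla\varphi|\le C/h$. The equation for $Z$
gives
\begin{multline*}
 \int\varphi\,\big(R(t,\cdot)-R(t_1,\cdot)\big)\,dx
 =\int_t^{t_1}\!\!\int\nabla\varphi\cdot\nabla R\,dx\,dr\\
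 +\int\varphi(x)\big[(W_t-W_{t_1})(x)-(W_t-W_{t_1})(x_0)\big]dx .
\end{multline*}
On $\mathcal Q$ we have $|x-x_0|\le2\sqrt m$. So the right side is bounded in
absolute value by $C(h^{1+\sigma}+h^\alpha m^{\sigma/2})$. The spatial
oscillation of $R$ on $\mathcal Q$ is at most $Ch^{1+\sigma}$. Hence
\begin{equation}\label{eq:R}
 \sup_{\mathcal Q}|R|\le Cm^{1+\sigma/2}.
\end{equation}

\emph{Step 3: an interior maximum.} Put $\kappa=m^{-1+\sigma/4}$ and
\[
 \Phi^*=\Phi\pm R-\kappa(t_1-t)-\kappa|x-x_1|^2 .
\]
Then $\Phi^*(t_1,x_1)=0$. Since $\kappa h^2=m^{1+3\sigma/8}$, it follows from
\eqref{eq:initialgap} and \eqref{eq:R} that $\Phi^*<0$ on the parabolic
boundary of $\mathcal Q$. So $\Phi^*$ has a nonnegative maximum over
$\mathcal Q$ at a point $(t_2,x_2)$ outside this boundary. From now on all
quantities are evaluated at that point. We have
$-Cm^{1+\sigma/2}\le\Phi\le0$. Let $m_2=\bar Y$ in (a) and $m_2=y$ in (b).
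Then
\begin{equation}\label{eq:m2}
 m_2=m(1+o(1)),\qquad \max(y,\bar Y)\le m_2(1+m^{\sigma/4}).
\end{equation}
In particular, $x_2\in D$ and $X$ is large, so that Lemma~\ref{lem:lamperti}
applies near $(t_2,x_2)$. From $\nabla\Phi^*=0$ we get
\[
 |\nabla y|\le C(\sqrt m+h^\sigma+\kappa h)\le Cm^{\sigma/4}.
\]
Up to a function that is affine in $x$ and constant in $t$, the sum
$y-\bar Y+R$ equals $(y+Z)-(\bar Y+W(x_0))$. Hence (MP), \eqref{eq:y} and
\eqref{eq:S} give
\begin{equation}\label{eq:mp}
 0\le\pm\big(G-\sqrt{q_0}\,F_\nu(Y)\big)+2d+(2d+1)\kappa .
\end{equation}

\emph{Step 4: contradiction.} By Assumption~\ref{as:diff},
$|b'(X)|\,|\nabla y|^2\le Cm^{\sigma/2}/y$. Moreover
$|q(x_2)-q_0|\le Cm^\sigma$. In case (a), \eqref{eq:G}, \eqref{eq:F} and
\eqref{eq:m2} yield
\[
 G\ge q_0\Big(F_{\nu_1}(y)-\frac{Cm^{\sigma/2}}y\Big)
 \ge\frac{q_0}{2m_2}\Big(1+\frac{\nu_1-1+o(1)}{\ell(m)}\Big),
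\]
whereas
\[
 \sqrt{q_0}\,F_\nu(Y)
 =\frac{q_0}{2m_2}\Big(1+\frac{\nu-1+o(1)}{\ell(m)}\Big).
\]
In case (b) the same three facts yield
\[
 G\le\frac{q_0}{2m_2}\Big(1+\frac{\nu_1-1+o(1)}{\ell(m)}\Big),\quad
 \sqrt{q_0}\,F_\nu(Y)
 \ge\frac{q_0}{2m_2}\Big(1+\frac{\nu-1+o(1)}{\ell(m)}\Big).
\]
In both cases $\pm(G-\sqrt{q_0}F_\nu(Y))\le-c/(m\,\ell(m))$. Since
$\kappa=m^{-1+\sigma/4}$, this contradicts \eqref{eq:mp} if $m_0$ is small.
\end{proof}

\subsection{Exceptional points of the scalar equations}

Let $Y$ solve \eqref{eq:S} for a fixed $x$ and put $z=\ell(Y)$. It\^o's
formula gives
\begin{equation}\label{eq:z}
 dz=e^z\,dB(x)-\frac{\nu-1}{2z}\,e^{2z}\,dt,\qquad
 d(z^\nu)=\nu z^{\nu-1}e^z\,dB(x).
\end{equation}
Suppose that $z$ starts at time $0$ from $z_0\in(n,k)$, where $n\ge n_0$, and
let $\zeta$ be its exit time from $(n,k)$. This time is almost surely finite.
If $\nu>0$, then for every measurable $\phi\ge0$
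\begin{equation}\label{eq:green}
 \E\int_0^\zeta\phi(z_t)\,e^{2z_t}\,dt
 \le\frac2\nu\int_n^k\min(z_0,v)^\nu\,v^{1-\nu}\phi(v)\,dv .
\end{equation}
Indeed, by Tanaka's formula the expected local time of the stopped nonnegative
martingale $z^\nu$ at the level $v^\nu$ is at most $2\min(z_0,v)^\nu$. The
occupation times formula then gives \eqref{eq:green}.

\begin{lemma}\label{lem:nohit}
Assume \eqref{eq:upper}, and let $\nu>d/s$, $t_0\ge0$ and $j>n_0+1$. For
$x\in\bar D$ let $Y(x)$ solve \eqref{eq:S} with $Y_{t_0}(x)=e^{-j}$ until its
exit time $\zeta(x)$ from $(0,e^{-n_0-1})$. Then, almost surely,
\[
 \inf\big\{Y_t(x)\colon x\in\bar D,\ t_0\le t<\zeta(x)\big\}>0 .
\]
\end{lemma}

\begin{proof}
We may take $t_0=0$. Choose $\tilde\nu\in(d/s,\nu)$, then
$\theta\in(1/s,\tilde\nu/d)$, and then $s'\in(1/\theta,s)$. Choose $p\ge2$ so
large that $(s-s')p>d$ and $\theta(s-s')p\ge2+\tilde\nu$. For large $k$ divide
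$\bar D$ into cubes of side $l=1/\lceil k^\theta\rceil$. Fix one such cube
$\mathcal C$ and a vertex $x_0$ of it.

Let $\tilde Y$ solve \eqref{eq:S} at $x_0$ with index $\tilde\nu$ and
$\tilde Y_0=e^{-j}$, until its exit time $\tilde\zeta$ from
$(e^{-k},e^{-n_0})$. Put $A_t=\int_0^t\tilde Y_r^{-2}\,dr$. By \eqref{eq:z}
and \eqref{eq:green},
\begin{equation}\label{eq:firstmoment}
 \P\big[\tilde Y_{\tilde\zeta}=e^{-k}\big]\le(j/k)^{\tilde\nu},\qquad
 \E[A_{\tilde\zeta}]\le Ck^2 .
\end{equation}
For $x\in\mathcal C$ and $t\le\tilde\zeta$ define $R_t(x)$ pathwise by
\[
 R_t(x)=-2p\int_0^tR_r(x)\,dA_r-\big(B_t(x)-B_t(x_0)\big),
\]
and put $H_t(x)=R_t(x)/\tilde Y_t$. This field is jointly continuous, and
$H(x_0)=0$.

Fix $x,x'\in\mathcal C$ and write $\Xi=H(x)-H(x')$ and
$v=\hat g(x)-\hat g(x')$. It\^o's formula gives
\[
 d\Xi=\tilde Y^{-1}\big\langle\Xi\,\hat g(x_0)-v,d\beta\big\rangle
 +\Big[\big(1-\tilde YF_{\tilde\nu}(\tilde Y)-2p\big)\Xi
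 -\langle v,\hat g(x_0)\rangle\Big]dA .
\]
Hence the drift of $|\Xi|^p$ with respect to $dA$ is at most
\[
 p(1-2p)|\Xi|^p+p|\Xi|^{p-1}\|v\|
 +p(p-1)|\Xi|^{p-2}\big(\Xi^2+\|v\|^2\big)\le p^2\|v\|^p .
\]
Optional stopping, \eqref{eq:upper} and \eqref{eq:firstmoment} now give, for
all $\eps>0$,
\[
 \P\Big[\sup_{t\le\tilde\zeta}|H_t(x)-H_t(x')|\ge\eps\Big]
 \le Ck^2\eps^{-p}|x-x'|^{sp}.
\]
For each $i\ge0$ we apply this with $\eps=(2^{-i}l)^{s'}$ to the $O(2^{id})$
pairs of neighbouring points of the dyadic grid of mesh $2^{-i}l$ in
$\mathcal C$. The probabilities add up to at most
$Ck^2l^{(s-s')p}\le Ck^{-\tilde\nu}$. By chaining and \eqref{eq:firstmoment},
outside an event of probability $Ck^{-\tilde\nu}$ we have
\begin{equation}\label{eq:good}
 \tilde Y_{\tilde\zeta}=e^{-n_0}\qquad\text{and}\qquad
 \sup_{t\le\tilde\zeta}\ \sup_{x\in\mathcal C}|H_t(x)|\le Ck^{-\theta s'} .
\end{equation}

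Assume \eqref{eq:good} and let $x\in\mathcal C$. The process
$V=\tilde Y+R(x)=\tilde Y(1+H(x))$ satisfies
\[
 dV=\big(F_{\tilde\nu}(\tilde Y)-2pH(x)/\tilde Y\big)dt-dB(x).
\]
Since $\ell(\tilde Y)\le k$, we have
\[
 F_\nu(V)\ge F_\nu(\tilde Y)-\frac{C|H(x)|}{\tilde Y}
 \ge F_{\tilde\nu}(\tilde Y)
 +\frac1{\tilde Y}\Big(\frac{\nu-\tilde\nu}{2k}-C|H(x)|\Big).
\]
As $\theta s'>1$, the drift of $V$ is at most $F_\nu(V)$ for large $k$. By
comparison of ordinary differential equations, $Y(x)\ge V\ge\tilde Y/2$ until
$\min(\tilde\zeta,\zeta(x))$. Because $e^{-n_0}/2>e^{-n_0-1}$, this forces
$\zeta(x)\le\tilde\zeta$. Hence $Y(x)\ge e^{-k}/2$ on $[0,\zeta(x))$.

There are $O(k^{\theta d})$ cubes. So the infimum in the lemma is at least
$e^{-k}/2$, except on an event of probability $Ck^{\theta d-\tilde\nu}$. This
probability tends to zero as $k\to\infty$.
\end{proof}

\begin{lemma}\label{lem:hit}
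Let $\B_1\subset D$ be a closed ball. Suppose either that $\nu<0$, or that
$0<\nu<d/s$ and \eqref{eq:lower} holds on $\B_1$. There is $p_0>0$ such that,
for all $t_0\ge0$ and all $n\ge n_0$, the following event has probability at
least $p_0$: for every $k>2n$ there is $x\in\B_1$ for which the solution of
\eqref{eq:S} with $Y_{t_0}=e^{-2n}$ reaches $e^{-k}$ before $e^{-n}$.
\end{lemma}

\begin{proof}
We take $t_0=0$. The events for the individual values of $k$ decrease with
$k$, so it suffices to find a lower bound that is uniform in $k$ and $n$. Let
$z(x)=\ell(Y(x))$ be stopped at its exit time $\zeta(x)$ from $(n,k)$. If
$\nu<0$, then \eqref{eq:z} shows that a single point $x$ succeeds with
probability $(n^\nu-(2n)^\nu)/(n^\nu-k^\nu)\ge1-2^\nu$.

Now let $\nu>0$. The process $M_t(x)=z_t(x)^\nu-n^\nu$ is a bounded
nonnegative martingale, and $M_\infty(x)>0$ exactly when $x$ succeeds. Put
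$\mathcal N=\int_{\B_1}M_\infty(x)\,dx$. Then
$\E[\mathcal N]=|\B_1|(2^\nu-1)n^\nu$. Since
$\P[\mathcal N>0]\ge(\E[\mathcal N])^2/\E[\mathcal N^2]$, it is enough to
prove
\begin{equation}\label{eq:second}
 \E[\mathcal N^2]\le Cn^{2\nu}
\end{equation}
with $C$ independent of $n$ and $k$.

Fix $x\ne x'$ in $\B_1$ and write $z=z(x)$, $z'=z(x')$, $z^-=\min(z,z')$,
$z^+=\max(z,z')$ and $\Pi=e^{z+z'}$. All time integrals below run over
$[0,\min(\zeta(x),\zeta(x'))]$. By \eqref{eq:lower}, the correlation
$\varrho=\langle\hat g(x),\hat g(x')\rangle$ satisfies $1-\varrho\ge\lambda^2$
with $\lambda=c_1|x-x'|^s\in(0,1]$, for a suitable constant $c_1>0$. By
\eqref{eq:z},
\begin{equation}\label{eq:I}
 \E[M_\infty(x)M_\infty(x')]\le(2n)^{2\nu}+\nu^2I,\qquad
 I=\E\int(zz')^{\nu-1}\,\Pi\,dt .
\end{equation}
A nonnegative function of $z^+$ is bounded by the sum of its values at $z$ and
at $z'$. So \eqref{eq:green} also holds for $z^+$, with an extra factor $2$.

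\emph{Step 1: the two processes are rarely both large.} Let $\psi$ be the even
convex function with $\psi(0)=0$ and
\[
 \psi'(w)=\frac2\pi\arctan\frac{\sinh w}\lambda,\qquad
 \psi''(w)=\frac2\pi\,\frac{\lambda\cosh w}{\lambda^2+\sinh^2w}.
\]
With $w=z-z'$, define a smoothed minimum by $V=\frac12(z+z'-\psi(w))$. Its
partial derivatives are $\pi_1=\frac12(1-\psi'(w))$ and $\pi_2=1-\pi_1$. For
$w\ge0$ we have
\[
 0\le\pi_1\le\min\Big(\frac12,\frac1{\pi\sinh w}\Big)\le e^{-w}.
\]
By symmetry it follows that, for all $w$,
\begin{equation}\label{eq:Vbounds}
 z^-\le V\le z^-+1,\qquad \pi_1e^{2z}+\pi_2e^{2z'}\le2\Pi,\qquad
 (\pi_1e^z+\pi_2e^{z'})^2\le4\Pi .
\end{equation}
Next,
\[
 d\langle w\rangle=2\Pi(\cosh w-\varrho)\,dt
 \ge2\Pi(\cosh w-1+\lambda^2)\,dt .
\]
Since $\lambda^2+\sinh^2w\le2\cosh w\,(\cosh w-1+\lambda^2)$, we obtain
\[
 \tfrac14\psi''(w)\,d\langle w\rangle\ge\frac\lambda{2\pi}\,\Pi\,dt .
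\]
Put $\theta=\lambda/(16\pi)$. By It\^o's formula, \eqref{eq:z} and
\eqref{eq:Vbounds}, the drift of $e^{\theta V}$ is at most
\[
 \theta e^{\theta V}\Pi\Big(-\frac\lambda{2\pi}+\frac{|\nu-1|}{z^-}
 +2\theta\Big).
\]
Let $J_1=8\pi|\nu-1|/\lambda$. On $\{z^-\ge J_1\}$ the drift is at most
$-c\lambda^2e^{\theta z^-}\Pi$. On $\{z^-<J_1\}$ it is at most
$C\Pi\le Ce^{2z^+}\min(1,e^{J_1-z^+})$. By \eqref{eq:green}, the expected time
integral of the last expression is at most
$C\int_0^\infty v\min(1,e^{J_1-v})\,dv\le C\lambda^{-2}$. Since $V_0=2n$, we
conclude that
\begin{equation}\label{eq:decouple}
 \E\int\one_{\{z^-\ge J_1\}}\,e^{\theta z^-}\,\Pi\,dt
 \le C\lambda^{-2}\big(e^{2n\theta}+\lambda^{-2}\big)
 \le C\lambda^{-4}e^{2n\theta}.
\end{equation}

\emph{Step 2: the estimate of $I$.} Choose $\eps>0$ with $(1+\eps)\nu s<d$ and
put $J=(4+8\pi|\nu-1|)\,n\,\lambda^{-1-\eps}$. Then $J\ge\max(4n,J_1)$ and
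$\theta J\ge\lambda^{-\eps}/(4\pi)$. We split $I$ into three parts.

On $\{z^+\ge2z^-\}$ the integrand is at most
$(z^+)^{2|\nu-1|}e^{-z^+/2}e^{2z^+}$. By \eqref{eq:green} this part is at most
$C$.

On $\{z^+<2z^-,\ z^-\le J\}$ the integrand is at most
$C(z^+)^{2\nu-2}\one_{\{z^+\le2J\}}e^{2z^+}$. By \eqref{eq:green} this part is
at most $Cn^\nu J^\nu$.

On $\{z^+<2z^-,\ z^->J\}$ we use $\theta J\ge1/(4\pi)$ to get
\[
 (zz')^{\nu-1}\le C(z^-)^{2\nu}\le CJ^{2\nu}e^{\theta(z^--J)} .
\]
By \eqref{eq:decouple} and $J\ge4n$, this part is at most
\[
 CJ^{2\nu}\lambda^{-4}e^{-\theta J/2}
 \le Cn^{2\nu}\lambda^{-4-2\nu(1+\eps)}
 \exp\big(-\lambda^{-\eps}/(8\pi)\big)\le Cn^{2\nu}.
\]

Altogether $I\le Cn^{2\nu}|x-x'|^{-(1+\eps)\nu s}$. This is integrable over
$\B_1\times\B_1$, and so \eqref{eq:second} follows from \eqref{eq:I}.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
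Choose $\nu$ strictly between $d/s$ and the lower limit of $\Lambda$. Almost
surely, the conclusion of Lemma~\ref{lem:nohit} holds for all rational $t_0$
and all integers $j>n_0+1$. Consider such an outcome in
$\Omega_K\cap\{\tau\le T\}$, and let $m_0$ be given by Lemma~\ref{lem:comp}.

Choose a rational $t_0<\tau$ so close to $\tau$ that the right side of
\eqref{eq:holder} is less than $m_0/2$ on $[t_0,\tau]$. Then choose $j$ with
$e^{-j}<m_0/2$ and $2e^{-j}\max\sqrt q\le\min y_{t_0}$. By \eqref{eq:holder}
and Lemma~\ref{lem:nohit}, there is $\eps>0$ such that all the solutions
$Y(x)$ started from $e^{-j}$ at time $t_0$ stay in $[\eps,m_0)$ during
$[t_0,\tau]$. Lemma~\ref{lem:comp}(a) gives $y_t(x)\ge\eps\min\sqrt q$ for all
$x\in\bar D$ and $t\in[t_0,\tau)$. Thus $X$ is bounded on
$[0,\tau)\times\bar D$, which contradicts $\tau\le T$. So
$\P[\Omega_K\cap\{\tau\le T\}]=0$ for all $K$ and $T$.
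\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Choose $x_*\in\mathcal O$ with $\xi(x_*)>0$ and put
$\Gamma(x)=\langle g(x),g(x_*)\rangle$. Take $\eta>0$ and closed balls
$\B_1\subset\B_2\subset\B_3\subset\B_4\subset\mathcal O$ with centre $x_*$ and
strictly increasing radii, such that $\xi\ge2\eta$ and $\Gamma>0$ on $\B_4$.
Choose $\nu$ larger than the upper limit of $\Lambda$ in such a way that
Lemma~\ref{lem:hit} applies, and let $p_0$ be the constant from that lemma.
Fix $K$ with $\P[\Omega_K]\ge1-p_0/3$, and let $m_0$ be given by
Lemma~\ref{lem:comp}.

For $N\ge0$ let $X^N$ be the solution with drift $f(x,u)+N\Gamma(x)b(u)$, let
$\tau^N$ be its explosion time, and put $y^N=\Psi(X^N)$. The process $X^N$
solves \eqref{eq:spde} with $\beta_t$ replaced by $\beta_t+Nt\,g(x_*)$. By
Girsanov's theorem and uniqueness, it suffices to find one $N$ with
$\P[\tau^N\le T]>0$.

\emph{Step 1: a lower bound that is uniform in $N$.} Let $\Theta\in C^2(\R)$
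be concave and nondecreasing, with $\Theta(u)=u$ for $u\le2\eta$ and $\Theta$
constant on $[3\eta,\infty)$. Let $U^N$ be the convolution of
Lemma~\ref{lem:conv} with
\[
 \phi=\one_{\{t<\tau^N\}}\one_D\,\Theta'(X^N)\,b(X^N)\,g .
\]
This field is bounded uniformly in $N$. On $\B_4$ the terms
$-\Theta''|\nabla X^N|^2$ and $N\Gamma\Theta'b$ in \eqref{eq:ito} are
nonnegative. Hence
\[
 (\partial_t-\Delta)\big(\Theta(X^N)-U^N\big)\ge-C
 \qquad\text{on }(0,\tau^N)\times\B_4 ,
\]
with $C$ independent of $N$. Let $\chi$ be smooth with $0\le\chi\le1$,
$\chi=1$ on $\B_3$ and $\chi=0$ on $\partial\B_4$. Since $\Theta(X^N)\ge0$,
the maximum principle gives
\[
 X^N_t\ge\Theta(X^N_t)\ge2\eta\chi-Ct-2\sup_{[0,t]\times\B_4}|U^N|
 \qquad\text{on }\B_4,\ \text{for }t<\tau^N .
\]
By Lemma~\ref{lem:conv} and Kolmogorov's criterion, the supremum tends to zero
in probability as $t\to0$, uniformly in $N$. So there is $t'\in(0,T]$ such
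that, for every $N$, the event
\[
 \mathcal A_N=\big\{X^N_t\ge\eta\text{ on }\B_3\text{ for all }t\le t'
 \text{ with }t<\tau^N\big\}
\]
has probability at least $1-p_0/3$. Put $t_0=t'/2$.

\emph{Step 2: the additional drift makes $y^N$ small.} Let $\eps>0$. We claim
that there is a nonrandom $N$ such that, almost surely on
$\Omega_K\cap\mathcal A_N\cap\{\tau^N>t'\}$,
\begin{equation}\label{eq:small}
 y^N\le3\eps\qquad\text{on }[t_0,t']\times\B_2 .
\end{equation}
By \eqref{eq:OmegaK}, mollification gives a smooth $\tilde Z$ with
$|Z-\tilde Z|\le\eps$ on $[0,T]\times\B_3$, whose derivatives of first and
second order are bounded in terms of $K$ and $\eps$. Let $\chi_1(t)$ and
$\chi_2(x)$ be smooth and nonnegative, with $\chi_1(0)=1$, $\chi_1=0$ on
$[t_0,\infty)$, $\chi_2=0$ on $\B_2$ and $\chi_2=1$ on $\partial\B_3$. Put
\[
 \Phi=y^N+Z-\tilde Z-2\eps-\Psi(\eta)(\chi_1+\chi_2).
\]
As $y^N\le\Psi(\eta)$ on $[0,t']\times\B_3$, the function $\Phi$ is negative
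on the parabolic boundary of this cylinder. Suppose that it has a zero in the
cylinder, and consider an earliest one. At that point
$\eps\le y^N\le\Psi(\eta)$, and $\nabla\Phi=0$ gives $|\nabla y^N|\le C$. So
\eqref{eq:y} yields $(\partial_t-\Delta)\Phi\le C-N\min_{\B_3}\Gamma$ there,
with $C$ nonrandom and independent of $N$. For large $N$ this contradicts
(MP). Hence $\Phi<0$, which implies \eqref{eq:small}.

\emph{Step 3: explosion.} By \eqref{eq:F}, a solution of \eqref{eq:S} that
stays in $(0,e^{-n})$ during $[t_0,t']$ must satisfy
$e^{-n}\ge e^nt'/8-CK$ on $\Omega_K$. Fix $n\ge n_0$ so large that this is
impossible and that $e^{-n}<m_0$. Choose $\eps>0$ with
\[
 3\eps\le\min\big(m_0,\ \tfrac12e^{-2n}\min\sqrt q\big),
\]
and then choose $N$ as in Step~2. Let $\mathcal E$ be the event in
Lemma~\ref{lem:hit} for these $t_0$ and $n$. Then
\[
 \P[\mathcal E\cap\Omega_K\cap\mathcal A_N]\ge p_0/3 .
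\]
Consider an outcome in this intersection and suppose that $\tau^N>t'$. For
every $k>2n$ there are $x_0\in\B_1$ and $t_*\in(t_0,t']$ such that the
solution of \eqref{eq:S} at $x_0$ with $Y_{t_0}=e^{-2n}$ stays in
$(0,e^{-n})$ on $[t_0,t_*]$ and satisfies $Y_{t_*}=e^{-k}$. The drift of $X^N$
is not smaller than $f$ on $\B_2$. By \eqref{eq:small},
Lemma~\ref{lem:comp}(b) therefore applies to $y^N$, and it gives
$y^N_{t_*}(x_0)<e^{-k}\max\sqrt q$. As $k$ is arbitrary, $X^N$ is unbounded on
$[0,t']\times\bar D$. This contradicts $\tau^N>t'$. Hence
$\P[\tau^N\le T]\ge p_0/3$, and the theorem is proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bhps} I.~Benjamini, O.~H\"aggstr\"om, Y.~Peres and J.~E.~Steif.
Which properties of a random sequence are dynamically sensitive?
\emph{Ann. Probab.} 31 (2003), 1--34.

\bibitem{c03} S.~Cerrai.
Stochastic reaction-diffusion systems with multiplicative noise and
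non-Lipschitz reaction term.
\emph{Probab. Theory Related Fields} 125 (2003), 271--304.

\bibitem{cz} Y.~Chen and T.~Zhang.
Non-blowup of stochastic heat equations by noise. arXiv:2609.13963.

\bibitem{c11} P.-L.~Chow.
Explosive solutions of stochastic reaction-diffusion equations in mean
$L^p$-norm. \emph{J. Differential Equations} 250 (2011), 2567--2580.

\bibitem{dz} G.~Da Prato and J.~Zabczyk.
\emph{Stochastic Equations in Infinite Dimensions}, 2nd ed.
Cambridge University Press, 2014.

\bibitem{dg} K.~Dareiotis and M.~Gerencs\'er.
Local $L_\infty$-estimates, weak Harnack inequality, and stochastic continuity
of solutions of SPDEs. \emph{J. Differential Equations} 262 (2017), 615--632.

\bibitem{f99} N.~Franzova.
Long time existence for the heat equation with a spatially correlated noise
term. \emph{Stochastic Anal. Appl.} 17 (1999), 169--190.

\bibitem{h06} C.~Hoffman.
Recurrence of simple random walk on $\mathbb Z^2$ is dynamically sensitive.
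\emph{ALEA} 1 (2006), 35--45.

\bibitem{jr} A.~Jentzen and M.~R\"ockner.
Regularity analysis for stochastic partial differential equations with
nonlinear multiplicative trace class noise.
\emph{J. Differential Equations} 252 (2012), 114--136. arXiv:1005.4095.

\bibitem{ks} I.~Karatzas and S.~E.~Shreve.
\emph{Brownian Motion and Stochastic Calculus}, 2nd ed. Springer, 1991.

\bibitem{k92} P.~Kotelenez.
Comparison methods for a class of function valued stochastic partial
differential equations. \emph{Probab. Theory Related Fields} 93 (1992), 1--19.

\bibitem{lsch} X.-M.~Li and M.~Scheutzow.
Lack of strong completeness for stochastic flows.
\emph{Ann. Probab.} 39 (2011), 1407--1421.

\bibitem{ls} P.-L.~Lions and P.~E.~Souganidis.
Fully nonlinear stochastic partial differential equations.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} 326 (1998), 1085--1092.

\bibitem{m91} C.~Mueller.
Long time existence for the heat equation with a noise term.
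\emph{Probab. Theory Related Fields} 90 (1991), 505--517.

\bibitem{m00} C.~Mueller.
The critical parameter for the heat equation with a noise term to blow up in
finite time. \emph{Ann. Probab.} 28 (2000), 1735--1746.

\bibitem{ms} C.~Mueller and R.~Sowers.
Blowup for the heat equation with a noise term.
\emph{Probab. Theory Related Fields} 97 (1993), 287--320.

\bibitem{s25} M.~Salins.
Solutions to the stochastic heat equation with polynomially growing
multiplicative noise do not explode in the critical regime.
\emph{Ann. Probab.} 53 (2025). arXiv:2309.04330.

\bibitem{s24} M.~Salins.
Global solutions to the stochastic heat equation with superlinear accretive
reaction term and polynomially growing multiplicative noise. arXiv:2409.15527.

\bibitem{sz25} M.~Salins and Y.~Zhang.
Nonexplosion for a large class of superlinear stochastic parabolic equations,
in arbitrary spatial dimension. arXiv:2505.00954.

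\bibitem{sz26} M.~Salins and Y.~Zhang.
Positive probability of explosion for stochastic heat equation with
superlinear accretive reaction term and polynomially growing multiplicative
noise. arXiv:2605.11319.

\end{thebibliography}
\end{document}
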